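\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}


\title{\Large\bf Distance and Genus of Classical Knots\\ in the Virtual Category}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\subsection*{\centering Abstract}

{\em We prove that the Gordian distance between two classical knots cannot be
lowered by passing through virtual knots, and that the stable slice genus of a
classical knot equals its stable virtual slice genus.}

\section{Introduction}

This paper asks whether virtual knots provide shortcuts between classical ones.
Theorem 6 of Kauffman's paper \cite{VKT}, whose proof is due to Goussarov, Polyak
and Viro \cite{GPV}, says that virtually equivalent classical knots are
classically equivalent. That theorem has been strengthened by Kuperberg \cite{Kup}
(uniqueness of the minimal surface), by Manturov \cite{Man} (crossing number) and
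by Boden and Nagel \cite{BN} (concordance). It is the case of distance zero in the
first of our two results.
\vspace{3mm}

The first result is that {\em two classical knots joined by virtual equivalences
and $n$ crossing changes are joined by classical isotopies and at most $n$
crossing changes.} This answers a question of Ishikawa and Yanagi \cite[Section
5.3]{IY}, and it shows that the virtual unknotting number of a classical knot is
its unknotting number. The same holds for every Brunnian local move, such as the
delta move or a $C_k$-move. For links we obtain equality of the unlinking numbers,
and we compare arbitrary distances up to a factor of three.
\vspace{3mm}

The second result concerns the slice genus $g_4$. Dye, Kaestner and Kauffman
\cite{DKK} asked whether the virtual slice genus $vg_4$ of a classical knot equals
$g_4$, and this is stated as a conjecture in \cite{BCG}. Equality has been shown
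when $g_4\le 1$ \cite{BN}, and when the Rasmussen invariant \cite{DKK} or the
signature \cite{BCG} gives a sharp bound. We prove the stable form of the
conjecture for all knots:
$$\lim_{n\to\infty}\frac{vg_4(nK)}{n}=\lim_{n\to\infty}\frac{g_4(nK)}{n}.$$
We also prove the conjecture itself whenever $g_4(K)$ exceeds this limit by less
than $3/2$. We do not prove it in full.
\vspace{3mm}

All manifolds, maps and surfaces are smooth and oriented unless we say otherwise.
A knot has one component, and the components of a link are ordered. We write $nK$
for the connected sum of $n$ copies of $K$.
\vspace{3mm}

The sections run as follows. Section 2 contains the definitions. Section 3 turns a
sequence of virtual moves into a motion of a link in a single three-manifold, and
lifts the motion to the universal cover. Section 4 proves the result on distance,
Theorem 4. Section 5 proves the result on genus, Theorem 7. There the universal
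cover is of no use, and we work with finite covers and virtual fibering instead.
Section 6 describes what remains open.

\section{Defining Virtual Distance and Virtual Genus}

We use virtual diagrams and the generalised Reidemeister moves of \cite{VKT}. These
are the classical moves (A), the purely virtual moves (B) and the mixed move (C).
\vspace{3mm}

A {\em tangle} will mean an ordered family of $k\geq 1$ disjoint oriented arcs,
called strands, properly embedded in a ball. A {\em local move} is a pair $(T,T')$
of $k$-strand tangles whose $i$-th strands agree near their ends for each $i$. To
apply the move to a link in a three-manifold, embed the ball, preserving
orientation, so that it meets the link exactly in $T$, and replace $T$ by $T'$. To
apply it to a virtual diagram, find a disc that meets the diagram exactly in a
classical diagram of $T$, and replace this by a classical diagram of $T'$.
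\vspace{3mm}

\noindent {\bf Definition.} The move $(T,T')$ is {\em Brunnian} if, for every
proper subset $P$ of $\{1,\dots,k\}$, the subtangles of $T$ and $T'$ indexed by
$P$ are isotopic relative to the boundary.
\vspace{3mm}

\noindent {\bf Example.} A crossing change is Brunnian. So is the insertion of an
even number of half twists in two strands, and in particular the 4-move. So are
the delta move and Habiro's $C_k$-moves \cite{Hab}.
\vspace{3mm}

Let ${\cal M}$ be a set of local moves that contains $(T',T)$ whenever it contains
$(T,T')$. An unoriented move stands for the set of its oriented versions. For
classical links $L$ and $L'$, let $d_{\cal M}(L,L')$ be the least number of moves
from ${\cal M}$ in a passage from $L$ to $L'$ by such moves and isotopies of
$S^3$. Let $vd_{\cal M}(L,L')$ be the least number when the intermediate diagrams
may be virtual and all generalised Reidemeister moves are free. Either number may
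be infinite, and clearly $vd_{\cal M}\le d_{\cal M}$. For crossing changes,
$d_{\cal M}$ is the {\em Gordian distance.}
\vspace{3mm}

\noindent {\bf Definition.} Let $K\subset S^2\times I$ be a classical knot. A {\em
virtual slice surface} for $K$ is a compact connected surface $F\subset W\times I$
with $\partial F=K\subset\partial W\times I$, where $W$ is a compact connected
three-manifold with boundary $S^2$. The least genus of such a surface, over all
$W$, is the {\em virtual slice genus} $vg_4(K)$.
\vspace{3mm}

This is the geometric form, following Turaev \cite{Tur}, of the definition by
births, deaths, saddles and generalised Reidemeister moves in \cite{VKC}. See
\cite{CKS} and \cite{BN} for the comparison. Taking $W$ to be a ball gives
$vg_4\le g_4$. The {\em stable slice genus} of Livingston \cite{Liv} is
$$g_{st}(K)=\lim_{n\to\infty}\frac{g_4(nK)}{n}=\inf_{n}\frac{g_4(nK)}{n}.$$
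It satisfies $g_{st}(nK)=n\,g_{st}(K)$.
\vspace{3mm}

Finally, a link in a three-manifold is {\em local} if it lies in a ball. Its {\em
type} is the classical link obtained by embedding that ball in $S^3$, preserving
orientation.

\section{Virtual Moves and Three-Manifolds}

\subsection{Surfaces}

A virtual equivalence is known to determine a three-manifold $W$ and a concordance
in $W\times I$; see \cite{CKS,BN}. We need the sharper observation that the link
can be made to travel inside the three-manifold itself.
\vspace{3mm}

\noindent {\bf Lemma 1.} Suppose that classical diagrams of links $L$ and $L'$ are
joined by generalised Reidemeister moves and the local moves $M_1,\dots,M_n$. Then
there is a closed connected three-manifold $Y$ in which a local link of type $L$
is joined to a local link of type $L'$ by isotopies and the moves $M_1,\dots,M_n$,
in this order.
\vspace{3mm}

\noindent {\bf Proof.} Thicken a virtual diagram $D$ by putting a disc at each
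classical crossing and a band along each edge, ignoring the virtual crossings. The
result is an oriented surface with boundary that carries a link diagram, the
abstract diagram of \cite{KK}. A {\em realisation} of $D$ is an
orientation-preserving embedding of this surface in a closed, possibly
disconnected, surface. Moves (B) and (C) do not change the abstract diagram. If
$D'$ comes from $D$ by a move (A) or a local move, thicken the diagram with the
whole disc of the move included, and cap off the boundary. This realises $D$ and
$D'$ on one closed surface, where they differ by the same move.

We thus obtain diagrams $D_0,\dots,D_r$ on closed surfaces
$\Sigma_0,\dots,\Sigma_r$, where $D_0$ and $D_r$ are the given diagrams on $S^2$.
Each step is of one of two kinds.

\begin{enumerate}
\item[(a)] $\Sigma_{j-1}=\Sigma_j$, and the diagrams differ in a disc by a
Reidemeister move or by the next of the moves $M_i$.
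\item[(b)] $\Sigma_{j-1}$ and $\Sigma_j$ share a compact oriented subsurface $U$,
and $D_{j-1}=D_j$ lies in the interior of $U$.
\end{enumerate}

In case (a) put $V_j=\Sigma_j\times[0,1]$. In case (b) the closed orientable
surface
$$(\Sigma_{j-1}\setminus {\rm int}\,U)\ \cup\ (\partial U\times[0,1])\ \cup\
(\Sigma_j\setminus {\rm int}\,U)$$
bounds a union of handlebodies. Glue these to $U\times[0,1]$ along $\partial
U\times[0,1]$, and call the result $V_j$. In both cases $V_j$ is an oriented
cobordism from $\Sigma_{j-1}$ to $\Sigma_j$. Stack the $V_j$ and cap the two end
spheres with balls.

In the resulting closed manifold each $\Sigma_j$ has a product neighbourhood, with
the product orientation, in which $D_j$ describes a link $L_j$. The links $L_0$
and $L_r$ are local, of types $L$ and $L'$. In case (b), translation along
$U\times[0,1]$ is an isotopy from $L_{j-1}$ to $L_j$. In case (a), translation
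followed by an isotopy, or by the move $M_i$, takes $L_{j-1}$ to $L_j$. Let $Y$ be
the component containing $L_0$. It contains all the $L_j$. //

\subsection{The Universal Cover}

The next lemma is a consequence of geometrisation. Boden and Nagel used it to show
that a classical knot which is virtually slice is slice.
\vspace{3mm}

\noindent {\bf Lemma 2.} The universal cover $\widetilde Y$ of a closed connected
oriented three-manifold $Y$ has an orientation-preserving embedding in $S^3$.
\vspace{3mm}

\noindent {\bf Proof.} In \cite[Section 2.3]{BN} it is proved that the universal
cover of $Y$ minus an open ball embeds in $S^3$. By Alexander's theorem each
boundary sphere of the image bounds a ball on its other side, so the embedding
extends over the missing balls. Compose with a reflection if necessary. //
\vspace{3mm}

A sequence of isotopies and local moves determines a homotopy of the link, because
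each strand of $T$ is homotopic to the corresponding strand of $T'$ inside the
ball, with its ends fixed.
\vspace{3mm}

\noindent {\bf Lemma 3.} Let a local link in $Y$ undergo isotopies and Brunnian
moves $M_1,\dots,M_n$. Choose one lift to $\widetilde Y$ of each component, and
lift the homotopy. Then the lifted link undergoes isotopies and a subsequence of
the moves $M_1,\dots,M_n$.
\vspace{3mm}

\noindent {\bf Proof.} A lift of an embedding is an embedding, so isotopies lift to
isotopies. Consider a move $(T,T')$ in a ball $B\subset Y$. The preimage of $B$ is
a disjoint union of copies of $B$. Each strand of $T$ has exactly one lift in the
lifted link, and the lifted link has no other points over $B$. If all these lifts
lie in one copy of $B$, the lifted link undergoes the move $(T,T')$. Otherwise
each copy of $B$ contains a proper subtangle of $T$, which is replaced by the
corresponding subtangle of $T'$. Since the move is Brunnian, this is an isotopy. //
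\vspace{3mm}

\noindent {\bf Remark.} The same lifting idea is applied to concordance of local
knots in \cite{NOPP}. Park, Wu and Yang \cite{PWY} announce work of Friedl,
Kalelkar, Quintanilha and Shah on the unknotting number and Gordian distance of
local knots in three-manifolds. We have not seen that work, and we claim no
priority for what Lemmas 2 and 3 imply about crossing changes of local knots.

\section{Gordian Distance}

\noindent {\bf Theorem 4.} Let ${\cal M}$ be a set of Brunnian moves.

\begin{enumerate}
\item For all classical knots $K$ and $K'$,
$$vd_{\cal M}(K,K')=d_{\cal M}(K,K').$$
In fact, any virtual passage from $K$ to $K'$ can be replaced by a classical one
that uses a subsequence of its local moves.
\item For all classical links $L$ and $L'$,
$$vd_{\cal M}(L,L')\le d_{\cal M}(L,L')\le 3\,vd_{\cal M}(L,L').$$
If one of the links is a split union of knots, the two distances are equal.
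\end{enumerate}

\noindent {\bf Proof.} Take a virtual passage from $L$ to $L'$ with $n$ moves from
${\cal M}$. Lemma 1 gives a manifold $Y$ and a passage in $Y$ from a link of type
$L$ in a ball $B$ to a link of type $L'$ in a ball $B'$. Regard $\widetilde Y$ as
a subset of $S^3$ by Lemma 2, and fix lifts $\widetilde B$ and $\widetilde B'$ of
the two balls.

Lift every component of the initial link to $\widetilde B$. By Lemma 3 we obtain a
classical passage that starts at $L$ and uses a subsequence of the moves. At its
end the $i$-th component lies in $\gamma_i\widetilde B'$ for some covering
transformation $\gamma_i$. If there is only one component, the final knot lies in
a single copy of $B'$ and has the same type as its projection. This proves the
first part.

In general, let ${\cal P}$ be the partition of the components in which $i$ and $j$
belong to the same block when $\gamma_i=\gamma_j$. For a block $P$ let $L_P$ be
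the corresponding sublink of $L$, and let $L_{\cal P}$ be the split union of the
$L_P$. Use the same notation for $L'$. The balls $\gamma_i\widetilde B'$ of
different blocks are disjoint, so the lifted passage ends at $L'_{\cal P}$. Hence
$$d_{\cal M}(L,L'_{\cal P})\le n.$$
If $L'$ is a split union of knots then $L'_{\cal P}=L'$, so the two distances are
equal. The case where $L$ is such a union follows by symmetry.

Next, start the lift of the $i$-th component in $\gamma_i^{-1}\widetilde B$. This
lifted passage starts at $L_{\cal P}$ and ends with all components in $\widetilde
B'$. Hence
$$d_{\cal M}(L_{\cal P},L')\le n.$$

Finally, return to the first lifted passage and erase the components outside a
block $P$. Every move that loses a strand becomes an isotopy. Thus $d_{\cal
M}(L_P,L'_P)\le n_P$, where $n_P$ counts the moves all of whose strands belong to
$P$. The sum of the $n_P$ is at most $n$. Carrying out these passages in disjoint
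balls gives
$$d_{\cal M}(L_{\cal P},L'_{\cal P})\le n.$$
The route from $L$ to $L'_{\cal P}$, then to $L_{\cal P}$, then to $L'$ uses at
most $3n$ moves. //
\vspace{3mm}

\noindent {\bf Corollary 5.} The Gordian graph of classical knots embeds
isometrically in the Gordian graph of virtual knots. The unknotting number of a
classical knot and the unlinking number of a classical link are unchanged if
virtual diagrams are allowed.
\vspace{3mm}

\noindent {\bf Proof.} Let ${\cal M}$ consist of the crossing changes. //
\vspace{3mm}

\noindent {\bf Corollary 6.} Classical links that are joined by generalised
Reidemeister moves and $C_k$-moves are classically $C_k$-equivalent. The same
holds with 4-moves in place of $C_k$-moves.
\vspace{3mm}

\noindent {\bf Proof.} By Theorem 4, if the virtual distance is finite then so is
the classical distance. //

\section{Slice Genus}

A virtual slice surface lifts to the universal cover only if its fundamental group
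maps trivially to $\pi_1(W)$. Klug and Ruppik \cite[Section 2]{KR} point out this
obstacle to extending the argument of \cite{BN} to positive genus. The following
theorem deals with all surfaces. It shows that, stably, a surface pays a price for
using the topology of $W$.
\vspace{3mm}

\noindent {\bf Theorem 7.} Let $F\subset W\times I$ be a virtual slice surface of
genus $g$ for a classical knot $K$. Let $N$ be the order of the image of
$\pi_1(F)$ in $\pi_1(W)$. Then
$$g_{st}(K)\le g-1+\frac{1}{N},$$
where $1/N=0$ if $N$ is infinite. If $N=1$, then $g_4(K)\le g$.
\vspace{3mm}

\noindent The last sentence is the known case \cite{BN,KR}.
\vspace{3mm}

\noindent {\bf Corollary 8.} Let $K$ be a classical knot.

\begin{enumerate}
\item We have $g_{st}(K)\le vg_4(K)\le g_4(K)$, and $vg_4(nK)/n$ converges to
$g_{st}(K)$.
\item If $g_4(K)<g_{st}(K)+3/2$, then $vg_4(K)=g_4(K)$.
\item Let $\nu$ be a real-valued knot invariant that is additive under connected
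sum and satisfies $|\nu|\le g_4$. Then $|\nu(K)|\le vg_4(K)$. If
$g_4(K)<|\nu(K)|+3/2$, then $vg_4(K)=g_4(K)$.
\end{enumerate}

\noindent {\bf Proof of Corollary.} Theorem 7 gives $g_{st}\le vg_4$. Applying
this to $nK$ gives
$$g_{st}(K)\le \frac{vg_4(nK)}{n}\le \frac{g_4(nK)}{n},$$
and the first part follows. If $K$ has a virtual slice surface of genus $g\le
g_4(K)-1$, then $N\ge2$. Hence $g_{st}(K)\le g-1/2\le g_4(K)-3/2$, which proves
the second part. For the third, note that $n|\nu(K)|\le g_4(nK)$ for all $n$, so
that $|\nu(K)|\le g_{st}(K)$. //
\vspace{3mm}

\noindent {\bf Example.} One may take for $\nu$ half the signature, half the
Rasmussen invariant, the Ozsv\'ath--Szab\'o invariant $\tau$, or $\Upsilon(t)/t$
for $0<t\le1$. So the conjecture holds for every knot whose slice genus is within
one of any of these bounds. In particular it holds for every knot of slice genus
two and non-zero signature.

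\subsection{Surfaces with Cone Points}

Fix the knot $K$. The {\em total genus} $G(F)$ of a compact surface is the sum of
the genera of its components. It does not increase when we cut along circles, and
it increases by at most one when we glue two boundary circles together.
\vspace{3mm}

\noindent {\bf Definition.} A {\em configuration} $(Y,F)$ consists of a closed
connected three-manifold $Y$ and a closed, possibly disconnected, surface
$F\subset Y\times{\mathbb R}$. The surface is smoothly embedded except at $n\ge1$
{\em cone points}, near each of which the pair is the cone on $(S^3,K)$, with
orientations. The {\em rate} of the configuration is $G(F)/n$. We call it {\em
null} if $[F]=0$ in $H_2(Y\times{\mathbb R};{\mathbb Z})$.
\vspace{3mm}

We shall show that every rate is at least $g_{st}(K)$. The method is to simplify
$Y$ by operations that barely raise the rate, until the next lemma applies.
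\vspace{3mm}

\noindent {\bf Lemma 9.} If a closed surface $F\subset S^4$ is smooth except for
$n$ cone points of type $K$, then $g_4(nK)\le G(F)$. Consequently, if $Y$ is $S^3$
or a connected sum of copies of $S^1\times S^2$, every configuration $(Y,F)$ has
rate at least $g_{st}(K)$.
\vspace{3mm}

\noindent {\bf Proof.} Join the components of $F$ by tubes, respecting
orientations, to obtain a connected surface of genus $G(F)$. Join small balls
about the cone points by neighbourhoods of $n-1$ arcs in this surface. The result
is a four-ball that meets the surface in a disc with boundary $nK$. Its complement
is a four-ball containing a smooth surface of genus $G(F)$ with the same boundary.
This proves the first statement.

A manifold $Y$ as in the second statement bounds a four-dimensional handlebody in
$S^4$, so $Y\times{\mathbb R}$ embeds in $S^4$. Therefore $g_{st}(K)\le
g_4(nK)/n\le G(F)/n$. //
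\vspace{3mm}

\noindent {\bf Lemma 10.} Let $(Y,F)$ be a configuration, let $Y'\to Y$ be a
connected finite cover, and let $F'$ be the preimage of $F$. Then the rate of
$(Y',F')$ is at most that of $(Y,F)$. If $(Y,F)$ is null, so is $(Y',F')$.
\vspace{3mm}

\noindent {\bf Proof.} Let the degree be $d$. There are $dn$ cone points in $F'$.
If a component of $F$ has genus $h$ and its preimage has $c$ components, then that
preimage has total genus
$$c+d(h-1)\le dh.$$
Thus $G(F')\le d\,G(F)$. The class of $F'$ is the transfer of the class of $F$. //

\subsection{Cutting a Cyclic Cover}

Let $S\subset Y$ be a closed oriented surface, possibly disconnected. Choose a map
$f:Y\to{\mathbb R}/{\mathbb Z}$ that has $0$ as a regular value, with
$f^{-1}(0)=S$ as an oriented surface. For $m\geq1$ put
$$R_m=\{(y,u)\in Y\times[0,m]\ :\ f(y)=u \bmod 1\}.$$
This {\em chain} consists of $m$ copies of $Y$ cut open along $S$, glued end to
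end. Its boundary is two copies of $S$.

A {\em closure} of $R_m$ is formed by gluing to each boundary component a compact
connected three-manifold with connected boundary. If the result is disconnected,
we take the connected sum of its components.

The point of the next lemma is that the constant $C$ depends neither on $m$ nor on
the closure. The same economy makes the Heegaard gradient of a fibered manifold
vanish \cite{Lac}.
\vspace{3mm}

\noindent {\bf Lemma 11.} Let $(Y,F)$ be a configuration with $n$ cone points.
Suppose that $F$ is either null-homologous or homologous to $S\times\{0\}$. Then
there is a constant $C$ such that, for every $m$ and every closure $Y_m$ of $R_m$,
there is a null configuration $(Y_m,F_m)$ with $mn$ cone points and
$$G(F_m)\le m\,G(F)+C.$$

\noindent {\bf Proof.} Move $S$ slightly so that $S\times{\mathbb R}$ misses the
cone points and is transverse to $F$. The intersection is an oriented link
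$\ell\subset S\times{\mathbb R}$, with $|\ell|$ components. Let $\phi\in
H^1(Y;{\mathbb Z})$ be the Poincar\'e dual of $[F]\in H_2(Y;{\mathbb Z})$. By
hypothesis $\phi$ is pulled back from the circle by $f$. So $\phi$ restricts to
zero on $S$, where $f$ is constant. It also pulls back to zero on $R_m$, where $f$
lifts to the real-valued function $u$.

The class of $\ell$ in $H_1(S;{\mathbb Z})$ is dual to the restriction of $\phi$,
and so it vanishes. Hence $\ell$ bounds a compact oriented surface $Z$ embedded in
$S\times{\mathbb R}$. Put
$$C=2\,G(Z)+2\,|\ell|.$$

Let $E$ be the preimage of $F$ in $R_m\times{\mathbb R}$. It has $mn$ cone points,
and its boundary is a copy of $\ell$ at one end and a copy of $-\ell$ at the
other. As a surface, $E$ is an $m$-fold cover of $F$ cut along circles. The count
in Lemma 10 therefore gives $G(E)\le m\,G(F)$. Cap off $E$ with two suitably
oriented copies of $Z$ in $\partial R_m\times{\mathbb R}$, round the corners, and
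push the result into the interior. This is $F_m$. We have glued along $2|\ell|$
circles, so $G(F_m)\le m\,G(F)+C$.

The image of $[F_m]$ in $H_2(R_m,\partial R_m;{\mathbb Z})$ is the class of $E$.
This is dual to the pull-back of $\phi$, and so it vanishes. Thus $[F_m]$ is a
linear combination of the boundary components of $R_m$, each of which bounds in
the closure. If connected sums are needed, we form them along balls that miss the
projection of $F_m$, and the class remains zero. //

\subsection{Virtual Fibering}

We quote four facts about oriented three-manifolds. The book \cite{AFW} is a
general reference for the first three.

\begin{enumerate}
\item[(i)] A closed irreducible three-manifold has a finite cover that either is
$S^3$ or is irreducible with positive first Betti number. This rests on
geometrisation and on the work of Agol \cite{Agol}.
\item[(ii)] A closed irreducible three-manifold whose torus decomposition is
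non-trivial and has a hyperbolic piece has a finite cover that fibers over the
circle. This is due to Przytycki and Wise \cite{PW}.
\item[(iii)] The fundamental group of a compact three-manifold is residually
finite. This follows from geometrisation and \cite{Hem}.
\item[(iv)] A handlebody of genus $h\ge1$ contains a knot whose exterior is
irreducible with incompressible boundary. This is due to Myers \cite{Myers}.
\end{enumerate}

The covers in (i) and (ii) may be taken to be regular, since their properties pass
to further finite covers. Let $Q_h$ be the exterior in (iv), with the exterior of
the figure-eight knot glued to the boundary of the neighbourhood that was removed.
Then $Q_h$ is irreducible, and its boundary is connected, incompressible and of
genus $h$.
\vspace{3mm}

\noindent {\bf Proposition 12.} Every configuration has rate at least $g_{st}(K)$.
\vspace{3mm}

\noindent {\bf Proof.} Say that a connected manifold $Y$ is {\em assembled from}
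closed connected manifolds $P_1,\dots,P_k$ if it is obtained from their disjoint
union by removing pairs of open balls and gluing the boundary spheres in pairs,
compatibly with orientations. Equivalently, $Y$ is the connected sum of the $P_i$
and some copies of $S^1\times S^2$. We make two observations.
\vspace{2mm}

\noindent {\em Covers.} If $P_i'\to P_i$ are finite regular covers, then $Y$ has a
finite cover assembled from copies of the $P_i'$. Indeed, $\pi_1(Y)$ is the free
product of the $\pi_1(P_i)$ and a free group. Map it onto the direct product of
the covering groups, killing the free factor, and take the cover belonging to the
kernel.
\vspace{2mm}

\noindent {\em Chains.} Let $S_i\subset P_i$ be a connected non-separating surface
missing the removed balls, and let $S$ be the union of the $S_i$. Then a closure
of the chain of $Y$ along $S$ is assembled from closures of the chains of the
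$P_i$ along the $S_i$. Indeed, each gluing sphere is disjoint from $S$, and simply
appears $m$ times in the chain.
\vspace{2mm}

Now take a configuration $(Y,F)$ and a number $\varepsilon>0$. We modify the
configuration in three steps, keeping the same notation. Each step uses Lemma 11
once, with $m$ so large that the rate rises by less than $\varepsilon$. By Lemma
10, passing to a finite cover does not raise the rate and preserves nullity.
\vspace{2mm}

\noindent {\em Step 1.} If the configuration is not null, represent $[F]$ by a
closed oriented surface $S\subset Y$. Apply Lemma 11, closing the chain with
handlebodies. The configuration is now null.
\vspace{2mm}

\noindent {\em Step 2.} By the prime decomposition, $Y$ is assembled from
irreducible manifolds $P_i$. By (i) and the observation on covers, we may assume
that each $P_i$ is $S^3$ or has positive first Betti number. If all are spheres,
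go directly to the last paragraph of the proof. Otherwise the spheres can be
dropped from the list.

Each $P_i$ now contains a connected non-separating incompressible surface $S_i$,
of some genus $h_i\ge1$. The chain of $P_i$ along $S_i$ is irreducible with
incompressible boundary. Close it with two copies of $Q_{h_i}$. The closed
manifold so obtained is irreducible, and it contains a figure-eight knot exterior
bounded by an incompressible torus. That exterior has no essential annuli or tori,
so it is a hyperbolic piece of the torus decomposition. By (ii) the closed
manifold has a finite cover that fibers.

Since the configuration is null, Lemma 11 applies to the union of the $S_i$. By
the observation on chains, it yields a null configuration whose three-manifold is
assembled from virtually fibered manifolds.
\vspace{2mm}

\noindent {\em Step 3.} Pass to a finite cover, so that $Y$ is assembled from
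manifolds $P_i$ that fiber over the circle with connected fibers $S_i$. The chain
of $P_i$ along $S_i$ is a product $S_i\times[0,m]$. Close it with the two
handlebodies of a Heegaard splitting of $S^3$. Lemma 11, applied to the union of
the fibers, yields a configuration whose three-manifold is assembled from copies
of $S^3$.
\vspace{2mm}

The manifold $Y$ is now $S^3$ or a connected sum of copies of $S^1\times S^2$. By
Lemma 9, $g_{st}(K)$ is at most the final rate, which exceeds the original rate by
less than $3\varepsilon$. Let $\varepsilon$ tend to zero. //
\vspace{3mm}

\noindent {\bf Proof of Theorem 7.} Let $Y=W\cup B^3$. The knot $K$ lies in the
boundary of the four-ball $B^3\times I$. Adding the cone on $K$ in this ball to
$F$ gives a closed connected surface $\widehat F\subset Y\times{\mathbb R}$ of
genus $g$ with one cone point. Mirroring or reversing $K$ changes neither $g_4$
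nor $g_{st}$, so we may suppose that the cone point has type $K$. The image $H$ of
$\pi_1(\widehat F)$ in $\pi_1(Y)=\pi_1(W)$ has order $N$.

If $N=1$, then $\widehat F$ lifts to $\widetilde Y\times{\mathbb R}$. This embeds
in $S^4$ by Lemma 2, and Lemma 9 gives $g_4(K)\le g$.

In general, take a finite quotient of $\pi_1(Y)$, of order $d$, in which the image
of $H$ has order $q$. In the corresponding cover the preimage of $\widehat F$ has
$d$ cone points and $d/q$ components. Its total genus is $d/q+d(g-1)$. Proposition
12 gives
$$g_{st}(K)\le g-1+\frac1q.$$
By (iii) we can arrange that $q=N$ if $N$ is finite, and that $q$ is arbitrarily
large if $N$ is infinite. //
\vspace{3mm}

\noindent {\bf Remark.} Klug and Ruppik \cite{KR} ask whether a local knot in a
closed oriented three-manifold $Y$ can bound a surface in $Y\times I$ of genus
less than $g_4$. Coning off such a surface also gives a configuration, so Theorem
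7 and Corollary 8 hold in that setting with the same proof. They give an example
in a non-orientable manifold, a torus bounded by the sum of two equal trefoils,
which shows that orientability is needed. Park, Wu and Yang \cite{PWY} prove
equality of the genera when $Y$ is a rational homology sphere and the invariant
$\nu^+$ is sharp. That invariant is not additive, and we do not recover their
result.

\subsection{An Example}

Here is a family of virtual slice surfaces that make use of the topology of $W$.
The construction is adapted from Kawauchi's rational slice discs \cite{Kaw}. A
knot $J\subset S^3$ is {\em strongly negative amphichiral} if it can be placed so
that the involution
$$\rho(x_0,x_1,x_2,x_3)=(x_0,-x_1,-x_2,-x_3)$$
carries it to itself, reversing its orientation. Such a knot passes through both
fixed points of $\rho$.
\vspace{3mm}

\noindent {\bf Proposition 13.} If $J$ is strongly negative amphichiral, then its
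$(2,1)$-cable has virtual slice genus at most one.
\vspace{3mm}

\noindent {\bf Proof.} Choose a nowhere zero normal field $v$ along $J$ with
$\rho_*v=-v$. Such a field exists near the fixed points, where the derivative of
$\rho$ is $-1$. Extend it along one of the two arcs of $J$ between them, and
define it on the other by the required equation. Push $J$ off along $v$ and $-v$
to obtain parallel copies $J_1$ and $J_2$. Then $\rho$ exchanges these copies and
reverses their orientations. It also reverses the orientation of $S^3$, so their
linking number is zero.

Remove small round balls about the fixed points. What remains is $S^2\times I$,
with $\rho(x,t)=(-x,t)$. Let $W$ be the quotient of $S^2\times[-1,1]$ by
$(x,s)\sim(-x,-s)$, a punctured projective space. Then $W\times I$ is the quotient
of $(S^2\times I)\times[-1,1]$ by the involution $(p,s)\mapsto(\rho(p),-s)$.

The annulus $J_1\times[-1,1]$ is disjoint from its image under this involution, so
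it embeds in $W\times I$. Its oriented boundary there is $J_1\cup\rho(-J_1)=J_1\cup
J_2$. Attaching one half-twisted band gives a surface of genus one bounded by the
$(2,1)$-cable. //

\section{Discussion}

Two statements that one would like to have remain unproved.
\vspace{2mm}

The first is the equality $vd_{\cal M}=d_{\cal M}$ for all classical links. The
factor three in Theorem 4 appears because different components may end their
journeys in different lifts of the final ball. We know of no pair of links for
which the two Gordian distances differ.
\vspace{2mm}

The second is the equality $vg_4=g_4$ for all classical knots. Corollary 8 shows
that a counterexample must satisfy $g_4(K)\ge g_{st}(K)+3/2$, and that no additive
lower bound for $g_4$ can exhibit one. Proposition 13 supplies a concrete test.
The conjecture would imply that the $(2,1)$-cable of every strongly negative
amphichiral knot has slice genus at most one, and a single such cable of slice
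genus two would refute it. We have not been able to decide this.
\vspace{2mm}

Kauffman asked in \cite{VKT} for a combinatorial proof that classical knots embed
in virtual knots. The same question can be put for Theorem 4, whose statement
concerns only diagrams but whose proof here depends on geometrisation.

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, The virtual Haken conjecture, with an appendix by I. Agol,
D. Groves and J. Manning, {\em Doc. Math.} 18 (2013), 1045--1087.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-Manifold Groups},
European Mathematical Society, 2015.

\bibitem{BCG} H. U. Boden, M. Chrisman and R. Gaudreau, Signature and concordance
of virtual knots, arXiv:1708.08090.

\bibitem{BN} H. U. Boden and M. Nagel, Concordance group of virtual knots, {\em
Proc. Amer. Math. Soc.} 145 (2017), 5451--5461; arXiv:1606.06404.

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, Stable equivalence of knots on
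surfaces and virtual knot cobordisms, {\em J. Knot Theory Ramifications} 11
(2002), 311--322.

\bibitem{DKK} H. A. Dye, A. Kaestner and L. H. Kauffman, Khovanov homology, Lee
homology and a Rasmussen invariant for virtual knots, {\em J. Knot Theory
Ramifications} 26 (2017), 1741001.

\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of
classical and virtual knots, {\em Topology} 39 (2000), 1045--1068.

\bibitem{Hab} K. Habiro, Claspers and finite type invariants of links, {\em Geom.
Topol.} 4 (2000), 1--83.

\bibitem{Hem} J. Hempel, Residual finiteness for 3-manifolds, in {\em
Combinatorial Group Theory and Topology}, Ann. of Math. Stud. 111, Princeton,
1987, 379--396.

\bibitem{IY} M. Ishikawa and H. Yanagi, Virtual unknotting numbers of certain
virtual torus knots, arXiv:1701.03999.

\bibitem{KK} N. Kamada and S. Kamada, Abstract link diagrams and virtual knots,
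{\em J. Knot Theory Ramifications} 9 (2000), 93--106.

\bibitem{VKT} L. H. Kauffman, Virtual knot theory, {\em European J. Combin.} 20
(1999), 663--690.

\bibitem{VKC} L. H. Kauffman, Virtual knot cobordism, arXiv:1409.0324.

\bibitem{Kaw} A. Kawauchi, Rational-slice knots via strongly negative-amphicheiral
knots, {\em Commun. Math. Res.} 25 (2009), 177--192.

\bibitem{KR} M. R. Klug and B. M. Ruppik, Deep and shallow slice knots in
4-manifolds, arXiv:2009.03053.

\bibitem{Kup} G. Kuperberg, What is a virtual link?, {\em Algebr. Geom. Topol.} 3
(2003), 587--591.

\bibitem{Lac} M. Lackenby, Heegaard splittings, the virtually Haken conjecture and
Property $(\tau)$, {\em Invent. Math.} 164 (2006), 317--359.

\bibitem{Liv} C. Livingston, The stable 4-genus of knots, {\em Algebr. Geom.
Topol.} 10 (2010), 2191--2202.

\bibitem{Man} V. O. Manturov, Parity and projection from virtual knots to
classical knots, {\em J. Knot Theory Ramifications} 22 (2013), 1350044.

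\bibitem{Myers} R. Myers, Simple knots in compact, orientable 3-manifolds, {\em
Trans. Amer. Math. Soc.} 273 (1982), 75--91.

\bibitem{NOPP} M. Nagel, P. Orson, J. Park and M. Powell, Smooth and topological
almost concordance, {\em Int. Math. Res. Not.} (2019), 7324--7355.

\bibitem{PWY} J. Park, Z. Wu and J. Yang, Local knots, $\nu^+$-sharp knots, and
rational slice genus, arXiv:2603.18619.

\bibitem{PW} P. Przytycki and D. T. Wise, Mixed 3-manifolds are virtually special,
{\em J. Amer. Math. Soc.} 31 (2018), 319--347.

\bibitem{Tur} V. Turaev, Cobordism of knots on surfaces, {\em J. Topol.} 1 (2008),
285--305.

\end{thebibliography}

\end{document}
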